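\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nrd}{Nrd}
\newcommand{\ZZ}{\mathbb Z}
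\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\half}{\tfrac12}

\title{Constructing depth-zero $L$-packets for all $p$-adic unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 11S37}
\keywords{Langlands correspondence, unitary groups, depth zero, wild ramification}

\begin{document}

\begin{abstract}
Roe attached an $L$-packet to each tame, discrete, regular parameter of a tamely ramified unitary group. We remove the assumptions of regularity, discreteness and tame ramification, and we determine the labels inside each packet.

Let $E/K$ be any quadratic extension of $p$-adic fields, with $p=2$ allowed. For each parameter $\varphi$ of a unitary group that is trivial on the wild inertia of $E$, and each character $\eta$ of its component group, we construct the representation that the endoscopic classification attaches to $(\varphi,\eta)$. For supercuspidal representations the answer is a closed formula in Lusztig's invariants of the inducing representation and its character values on reflections and transvections.
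\end{abstract}
\maketitle

\section{Introduction}

The endoscopic classification of Mok \cite{Mok} and Kaletha--M\'inguez--Shin--White \cite{KMSW} attaches an irreducible representation $\pi(\varphi,\eta)$ of a $p$-adic unitary group to each Langlands parameter $\varphi$ and each character $\eta$ of its component group. The representation is specified by character identities, which do not say how to build it. DeBacker--Reeder \cite{DR} and Roe \cite{Roe} build representations directly from parameters, under restrictions on both the group and the parameter. In this paper we give a construction for every tame parameter of every unitary group, and prove that it produces $\pi(\varphi,\eta)$.

\subsection*{The regular case}

Let $E/K$ be a quadratic extension of $p$-adic fields. Unramified extensions are covered by \cite{DR}, and ramified extensions with $p\neq2$ by \cite{Roe}. Both papers require $\varphi$ to be trivial on wild inertia, to be discrete, and to be regular, which is a condition forcing the identity component of the centralizer of inertia to be a torus. From $\varphi$ they obtain an anisotropic torus and a depth-zero character. Each embedding of the torus in a unitary group singles out a vertex of the building, and a Deligne--Lusztig representation at that vertex is compactly induced to a member of the packet.

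Later work has relaxed these conditions in several directions. Kaletha \cite{Kal} constructs non-singular supercuspidal packets for tame groups, and Solleveld--Xu \cite{SX} treat the non-singular blocks of depth zero. Solleveld \cite{Sol} treats unipotent representations of ramified groups. Mishra \cite{Mis} constructs a bijection between representations and enhanced parameters for tame groups when $p$ is large; it depends on a normalization, and the character identities are left open.

On the side of the endoscopic classification, Adler--Lansky \cite{AL} describe depth-zero base change for ramified unitary groups in two and three variables. The closest result to ours is that of Lust--Stevens \cite{LS}. For odd $p$ they compute the parameter of any depth-zero supercuspidal representation of a classical group, up to unramified twists of certain characters occurring in it. They do not compute $\eta$.

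\subsection*{Removing the restrictions}

We call $\varphi$ \emph{tame} if it is trivial on the wild inertia group of $E$. This makes sense even when $E/K$ is wildly ramified.

\begin{theorem}\label{thm:main}
Let $E/K$ be any quadratic extension of $p$-adic fields. The representation $\pi(\varphi,\eta)$ has depth zero if and only if $\varphi$ is tame. Moreover:
\begin{enumerate}
\item the pair $(\varphi,\eta)$ of every depth-zero supercuspidal representation is given in terms of its inducing datum by the formula of Theorem \ref{thm:formula}, and Construction \ref{con:inverse} inverts this formula;
\item for every tame $\varphi$ and every $\eta$, the representation $\pi(\varphi,\eta)$ is obtained from these supercuspidal representations by the rules of Theorem \ref{thm:packets}.
\end{enumerate}
\end{theorem}

Since our packets are the endoscopic ones with their Whittaker normalization, they satisfy the character identities. We take the endoscopic classification, in the form stated in Section \ref{sec:par}, as given. Representations of positive depth are not treated.

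As in \cite{LS}, we study a supercuspidal $\pi$ by inducing $\rho\otimes\pi$ to a larger unitary group, where a Hecke algebra with two generators controls reducibility. This method is due to Bushnell--Kutzko and Blondel \cite{Blo}. The signs of the two generators were used to resolve unramified twists in \cite{BT,BHS}, and residues of intertwining operators were expressed through the unipotent radical by Goldberg--Shahidi \cite{GS}. We compute the intertwining operator itself and read off $\eta$ from the local intertwining relation. Each generator depends on only one of the two factors of the inducing datum, and the two factors can be varied independently. A parity constraint then determines almost all the signs without evaluating any character sum. Nothing in this argument requires $p$ to be odd.

The first part of the paper collects the structures we need. Section \ref{sec:par} recalls the endoscopic classification. Section \ref{sec:building} describes the vertices of the building and their reductions, including the wild case. In Section \ref{sec:finite} we attach numerical invariants to cuspidal representations of these reductions.

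The second part contains the construction. We compute the intertwining operator in Section \ref{sec:int} and deduce the formula for $(\varphi,\eta)$ in Section \ref{sec:formula}. Section \ref{sec:packets} inverts the formula and assembles the $L$-packets.

\section{Hermitian spaces and Langlands parameters}\label{sec:par}

Let $k$ be the residue field of $K$, of order $q$, and write $x\mapsto\bar x$ for conjugation in $E$. Let $\OO,\pp,\varpi,k_E,q_E$ be the integers, maximal ideal, a uniformizer, the residue field and its order for $E$, and normalize $\val(\varpi)=1$. If $E/K$ is unramified, put $e=0$ and take $\varpi\in K$. Otherwise let $\pp^{e+1}$ be the different, so that $e>0$ exactly in the wild case. The formula for the trace of an ideal gives
\begin{equation}\label{eq:trace}
\max\{\val(y):\Tr y=a\}=\val(a)-e\qquad(a\in K^\times).
\end{equation}
Fix $\delta\in E$ of trace zero, with $\val(\delta)=0$ if $E/K$ is unramified and $\val(\delta)=1-e$ otherwise. Fix an additive character $\psi$ of $K$ that is trivial on $\pp_K$ but not on $\OO_K$.

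Hermitian forms $h$ are linear in the first variable. A Hermitian space $V$ of dimension $n$ is determined by the sign $\epsilon(V)=\omega_{E/K}((-1)^{n(n-1)/2}\det V)$. When $n$ is even there are two Whittaker data. We use the one whose character on the root group $u'\mapsto u'+yu$ ($y\in K\delta$) of the last hyperbolic pair, $h(u,u')=1$, is $y\mapsto\psi(y/\delta)$.

\subsection*{The endoscopic classification}

A \emph{parameter} of dimension $n$ is a conjugate self-dual representation $\varphi$ of $W_E\times\SL_2(\CC)$ of sign $(-1)^{n-1}$. Its irreducible summands have the form $\rho\boxtimes S_a$ with $\dim S_a=a$. We also write $\rho$ for the corresponding supercuspidal representation of $\GL_d(E)$, and we put $\rho_s=\rho|\det|_E^s$. Let $\St(\rho,a)$ be the generalized Steinberg representation. The symbols $\times,\rtimes$ denote normalized induction, $\omega$ denotes central characters, and a star denotes the conjugate dual.

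An irreducible representation is \emph{good} if it is conjugate self-dual of sign $(-1)^{n-1}$. A character $\eta$ of the component group is a choice of sign $\eta(\rho,a)$ for each good summand of $\varphi$. We call $(\varphi,\eta)$ a \emph{pair}.

Let $X$ and $X'$ be isotropic spaces with dual bases $u_j$ and $u_j'$ $(1\le j\le d)$, and put $G=\U(X\oplus V\oplus X')$. Let $P=MN$ be the stabilizer of $X$, with $M=\GL_d(E)\times\U(V)$, and write $\underline g$ for $g\in\GL_d(E)$ viewed in $M$. Let $w\in G$ exchange each $u_j$ with $u_j'$ and fix $V$ pointwise. For a conjugate self-dual supercuspidal $\rho$, choose an involution $A_\rho$ with $A_\rho\rho(g)A_\rho=\rho({}^t\bar g^{-1})$. For an irreducible representation $\pi$ of $\U(V)$, define
\[
\MM(s):\rho_s\rtimes\pi\to\rho_{-s}\rtimes\pi,\qquad \MM(s)f(g)=A_\rho\int_Nf(w\mathsf ng)\,d\mathsf n .
\]

We use the following results of \cite{Mok,KMSW}. They are collected in \cite[Thm.~2.5.1]{CZ}; see \cite[Thm.~1.6.1]{KMSW} for central characters and \cite[\S7.3]{GI} for the normalization in (L4). Put $\As=\As^{(-1)^n}$.

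\begin{itemize}
\item[(L1)] The map $(\varphi,\eta)\mapsto\pi(\varphi,\eta)$ is a bijection from pairs of dimension $n$ to the irreducible representations of the two groups $\U(V)$, $\dim V=n$. The sign $\epsilon(V)$ is the product of the $\eta(\rho,a)$, taken with multiplicity. The bijection respects temperedness, square-integrability and Langlands quotients, and $\omega_\pi(x/\bar x)=\det\varphi(x)$. For tempered $\varphi$, the representation $\pi(\varphi,1)$ is generic.

\item[(L2)] If $\varphi$ and $\varphi_1=\rho\boxtimes S_a$ are tempered, then $\St(\rho,a)\rtimes\pi(\varphi,\eta)$ is the direct sum of the $\pi(\varphi\oplus\varphi_1\oplus\varphi_1^*,\eta')$ with $\eta'$ extending $\eta$.

\item[(L3)] For $\pi=\pi(\varphi,\eta)$, the composite $\MM(-s)\MM(s)$ is a nonzero constant times $\mu(s)^{-1}$, where, suppressing additive characters,
\[
\mu(s)=\gamma(s,\rho\otimes\varphi^\vee)\gamma(-s,\rho^\vee\otimes\varphi)\gamma(2s,\As\rho)\gamma(-2s,\As\rho^\vee).
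\]

\item[(L4)] Let $\rho$ be good and $\pi=\pi(\varphi,\eta)$ tempered. Put
\[
\tilde w=w\cdot\underline{(-1)^{\lfloor n/2\rfloor}g_0}\cdot(-1_V)^d ,
\]
where $g_0\in\GL_d(E)$ is a certain matrix depending only on $d$ and the parity of $n$. Form $\widetilde\MM(s)$ like $\MM(s)$, using $\tilde w^{-1}$ and the Whittaker-normalized self-intertwiner of $\rho$. Then
\[
C_0\,\gamma(s,\rho\otimes\varphi^\vee,\psi\circ\Tr)\,\gamma(2s,\As\rho,\psi)\,\widetilde\MM(s)
\]
is holomorphic at $s=0$, where it acts on $\pi(\varphi\oplus2\rho,\eta')$ by $\epsilon(V)^d\eta'(\rho,1)$. The argument of the constant $C_0$ depends only on $d$ and the parity of $n$.
\end{itemize}

We will need only the following consequence of (L4).

\begin{lemma}\label{lem:LIR}
Let $\rho$ be good. There is a constant $c(\rho)$ of modulus one, depending on $\rho$ and $A_\rho$ but not on $V$ or $\pi$, with the following property. If $\pi=\pi(\varphi,\eta)$ is tempered and $\rho\boxtimes S_1$ has multiplicity $m$ in $\varphi$, then
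\[
c(\rho)\,\epsilon(V)^d\lim_{s\to0}s^m\MM(s)
\]
acts on $\pi(\varphi\oplus2\rho,\eta')$ by a positive multiple of $\eta'(\rho,1)$.
\end{lemma}

\begin{proof}
The sign of $\rho$ fixes the parity of $n$. We work up to positive factors and nonzero constants depending only on $\rho$ and $A_\rho$. Then $\widetilde\MM(s)$ equals $\omega_\rho(-1)^{\lfloor n/2\rfloor}\omega_\pi(-1)^d\MM(s)$ for real $s$. The Asai factor is finite and nonzero at $0$ because $\rho$ is good.

The representation $\rho\otimes\varphi^\vee$ is tempered and conjugate orthogonal. The inverse roots of its $L$-factor are therefore stable under complex conjugation and have modulus at most one. So this $L$-factor is positive for $s>0$, and it has a pole of order $m$ at $0$. The root number for the character $\psi(\Tr\delta^{-1}x)$, which is trivial on $K$, equals $1$ \cite[Prop.~5.2]{GGP}. Hence the root number for $\psi\circ\Tr$ is
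\[
\det(\rho\otimes\varphi^\vee)(\delta)=\omega_\rho(\delta)^n\omega_\pi(-1)^d .
\]
The factors $\omega_\pi(-1)^d$ cancel. Since $\omega_\rho(\delta)^2=\omega_\rho(-\delta\bar\delta)=\omega_\rho(-1)$, the remaining factor $\omega_\rho(-1)^{\lfloor n/2\rfloor}\omega_\rho(\delta)^n$ depends only on $\rho$.
\end{proof}

\subsection*{Cuspidal pairs}

\begin{definition}
Let $(\varphi,\eta)$ be tempered, and regard $\rho\boxtimes S_0$ as a summand with $\eta(\rho,0)=1$. A good summand $\rho\boxtimes S_a$ with $a\ge2$ is \emph{movable} unless $\rho\boxtimes S_{a-2}$ is a summand with $\eta(\rho,a-2)=-\eta(\rho,a)$. If it is movable, the \emph{lowered pair} $(\varphi',\eta')$ is obtained by replacing every copy of $\rho\boxtimes S_a$ by $\rho\boxtimes S_{a-2}$, keeping its sign. The pair is \emph{cuspidal} if $\varphi$ is a sum of distinct good summands, none of them movable.
\end{definition}

\begin{proposition}\label{prop:Jac} \mbox{}
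\begin{enumerate}
\item Suppose that $\rho\boxtimes S_a$ is movable and has multiplicity $m$, and put $x=(a-1)/2$. Every irreducible subrepresentation of $\rho_x^{\times m}\rtimes\pi(\varphi',\eta')$ is isomorphic to $\pi(\varphi,\eta)$.
\item The representation $\pi(\varphi,\eta)$ is supercuspidal if and only if $(\varphi,\eta)$ is cuspidal.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\epsilon(V)=1$ this is due to M\oe glin \cite{Moe}, Xu \cite{Xu} and Atobe \cite{Ato}; for unitary groups see \cite[App.~C]{AGIKMS}. If $n$ is odd, rescaling the form by a non-norm multiplies each $\eta(\rho,a)$ by $(-1)^{a\dim\rho}$ \cite[\S2.5]{CZ}, and this preserves both statements.

Let $n$ be even. We reduce to the odd case by theta lifting to a space $Y$ of dimension $n+1$. Let $\mu_V,\mu_Y$ be the splitting characters, chosen so that no unramified twist of $\mu_Y$ occurs in $\varphi$. We use three facts.

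First, every irreducible representation of $\U(V)$ has a nonzero lift to one of the two spaces $Y$ \cite{SZ}. Second, if $\pi(\varphi,\eta)$ is tempered, then its big theta lift $\Theta_Y$ is irreducible for both $Y$. It has parameter $\varphi\mu_Y^{-1}\mu_V\oplus\mu_V$, and its character extends $\eta$ \cite[Thm.~4.4 and (P2)]{GI}. Third, suppose that $\pi_1\subset\Delta\mu_Y\rtimes\pi'$, where $\pi_1,\Delta,\pi'$ are irreducible and the cuspidal support of $\Delta$ contains no unramified character. Then only the bottom step of Kudla's filtration contributes \cite{Kud}, \cite[\S5]{AG}. Thus an irreducible lift of $\pi_1$ to $Y$ is a quotient of $\Delta^*\mu_V\rtimes\Theta_{Y'}(\pi')$, with $Y'$ in the Witt tower of $Y$. When $\Theta_{Y'}(\pi')$ is irreducible, the lift therefore embeds in $\Delta\mu_V\rtimes\Theta_{Y'}(\pi')$.

Now let $\pi_1$ be an irreducible subrepresentation as in (1), and choose $Y$ so that its lift is nonzero. By the second and third facts and the odd case, this lift equals the lift of $\pi(\varphi,\eta)$. Howe duality \cite{GT} gives $\pi_1\cong\pi(\varphi,\eta)$.

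The ``only if'' part of (2) follows from (1), since a supercuspidal representation is square-integrable. Conversely, suppose that $(\varphi,\eta)$ is cuspidal and that $\pi(\varphi,\eta)\subset\rho_1\rtimes\pi'$ with $\rho_1$ supercuspidal. Choose $\mu_Y$ to avoid the unramified twists of $\rho_1$ as well. The lift has a cuspidal pair, so it is supercuspidal by the odd case. This contradicts the third fact.
\end{proof}

For a cuspidal pair and a conjugate self-dual $\rho$, let $a_\rho$ be the largest $a\ge1$ with $\rho\boxtimes S_a\subset\varphi$. If there is none, put $a_\rho=-1$ when $\rho$ is good and $a_\rho=0$ otherwise. Thus $a_\rho$ is odd exactly when $\rho$ is good, and $\varphi$ contains $\rho\boxtimes S_a$ for all positive $a=a_\rho,a_\rho-2,\dots$.

\begin{corollary}\label{cor:pole}
If $\pi$ is supercuspidal, then $s>0$ is a pole of $\mu$ if and only if $s=(a_\rho+1)/2$.
\end{corollary}

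\begin{proof}
On $s>0$, the summand $\rho\boxtimes S_a$ contributes a simple pole at $(a+1)/2$ and, if $a>1$, a simple zero at $(a-1)/2$. The Asai factors contribute a simple pole at $\half$ if $\rho$ is not good, and nothing otherwise. The product telescopes.
\end{proof}

\section{Bruhat--Tits buildings of unitary groups}\label{sec:building}

Given a Witt decomposition of $V$ with hyperbolic pairs $v_j,v_j'$ and anisotropic part $V_{\rm an}$, and given $t_j\in\RR$, put
\[
\alpha\Bigl(\sum_j(a_jv_j+b_jv_j')+z\Bigr)=\min_j\Bigl\{\val(a_j)+t_j,\ \val(b_j)-t_j,\ \frac{\val h(z,z)-e}2\Bigr\}
\]
for $z\in V_{\rm an}$. By \cite{BrT} and \eqref{eq:trace}, these norms are the points of the building of $\U(V)$, for every $p$. They satisfy
\[
\val h(x,x')\ge\alpha(x)+\alpha(x'),\qquad \val h(x,x)\ge2\alpha(x)+e .
\]
At a vertex all the $t_j$ lie in $\half\ZZ$.

\subsection*{Reductions of maximal compacts}

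For $i\in\{0,1\}$, say that $(V,\alpha)$ has \emph{type} $i$ if $\alpha$ takes values in $(i-e)/2+\ZZ$ on nonzero vectors. A norm with values in $\half\ZZ$ splits as an orthogonal sum $V=V_0\oplus V_1$ of spaces of types $0$ and $1$, and any two such spaces may be added. Put $n_i=\dim V_i$, $L_i=\{x\in V_i:\alpha(x)\ge(i-e)/2\}$ and $\bar V_i=L_i/\varpi L_i$. We define finite groups $\Gamma(V_i)$ as follows.

\begin{itemize}
\item Suppose that $E/K$ is unramified. There is one space of each type and dimension, and $\epsilon(V)=(-1)^{n_1}$. The form $\varpi^{-i}h$ makes $\bar V_i$ Hermitian, and $\Gamma(V_i)=\U(\bar V_i)$.

\item Suppose that $E/K$ is ramified. Every Hermitian space has a norm of type $0$, unique up to isometry. The spaces of type $1$ are the sums of hyperbolic planes, so $\epsilon(V)=\epsilon(V_0)$. The reduction of $\delta^{-1}h$ is a symplectic form $\langle\ ,\ \rangle$ on $\bar V_1$, and $\Gamma(V_1)=\Sp(\bar V_1)$. The reduction of $h(x,x)$ modulo $\pp_K$ is a quadratic form $\mathsf q$ on $\bar V_0$. We put $\Gamma(V_0)=\Orth(\bar V_0)$, except that $\Gamma(V_0)=\Orth(\bar V_0)\times\{\pm1\}$ when $p=2$ and $n_0$ is odd.
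\end{itemize}

In the ramified case the Kottwitz homomorphism is $\kappa(g)=(-1)^{\val x}$, where $\det g=x/\bar x$. The stabilizer $\U(V)_\alpha$ acts on $\bar V_0$ and $\bar V_1$, and we map it to the extra factor $\{\pm1\}$ by $\kappa$.

We will use two families of elements. For a hyperbolic pair $u,u'$, a vector $v\perp u,u'$, and $y\in E$ with $\Tr y=-h(v,v)$, let $\mathsf n(v,y)$ be the isometry
\[
u\mapsto u,\qquad x\mapsto x-h(x,v)u\quad(x\perp u,u'),\qquad u'\mapsto u'+v+yu .
\]
For $y\ne0$, let $g_{v,y}(x)=x+y^{-1}h(x,v)v$. This is an isometry of determinant $-\bar y/y$.

\begin{proposition}\label{prop:red}
The map $\U(V)_\alpha\to\Gamma(V_0)\times\Gamma(V_1)$ is surjective. Its kernel is the pro-unipotent radical $\U(V)_\alpha^+$ of the parahoric subgroup.
\end{proposition}

\begin{proof}
The unramified case is standard, so let $E/K$ be ramified. The kernel $U^1$ of the action on $\bar V_0\times\bar V_1$ is a pro-$p$ group. We show by induction on the Witt index that $\U(V)_\alpha$ maps onto $\Orth(\bar V_0)\times\Sp(\bar V_1)$, and that $\kappa$ is the sign character of $\Orth(\bar V_0)$ unless $p=2$ and $n$ is odd. The sign character is the determinant for odd $p$ and is given by the Dickson invariant for $p=2$.

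Both claims are clear if $\dim V\le1$. An anisotropic plane is the quaternion division algebra with $h(x,x)=\Nrd x$, and $\bar V_0$ is its residue field. The isometries are the maps $x\mapsto axb^{-1}$ with $a\in E^\times$ and $a\bar a=\Nrd b$, of determinant $a/\bar a$. Those with $\val a$ even induce all rotations of $\bar V_0$, and those with $\val a$ odd induce reflections.

In general write $V=Eu\oplus V'\oplus Eu'$ using the Witt decomposition. By \eqref{eq:trace}, the $\mathsf n(v,y)$ that fix $\alpha$ map onto the unipotent radical of the stabilizer of the line defined by $u$. The finite group is generated by this radical, the image of $\OO^\times\times\U(V')_\alpha$, and the image of the isometry $u\mapsto cu'$, $u'\mapsto\bar c^{-1}u$ with $\val c=2\alpha(u)$. This gives surjectivity. The last isometry has determinant $\delta c/\overline{\delta c}$, so $\kappa$ is $-1$ on it for type $0$ and $+1$ for type $1$. Thus $\kappa$ agrees with the sign character on these generators.

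It remains to check that $\kappa$ is trivial on $U^1$. If $g\in U^1$, then $h(gu,u')\in1+\pp$. So $g$ lies in the big cell, and its three factors lie in $U^1$. The Levi factor is $(a,g')$ with $a\in1+\pp$, and $\kappa(g)=\kappa(g')=1$ by induction.

If $p=2$ and $n$ is odd, the scalar $\varpi/\bar\varpi$ lies in $U^1$ and has $\kappa=-1$. Hence the map in the statement is surjective in all cases. The parahoric subgroup is $\U(V)_\alpha\cap\ker\kappa$ \cite{HR}. It maps onto the points of the connected group $\SO(\bar V_0)\times\Sp(\bar V_1)$ with the same pro-$p$ kernel. A finite reductive group has no nontrivial normal $p$-subgroup, so this kernel is $\U(V)_\alpha^+$.
\end{proof}

\subsection*{Depth-zero data}

Call an irreducible representation of $\Gamma(V_i)$ \emph{cuspidal} if it has no nonzero vector fixed by the unipotent radical of the stabilizer of any nonzero totally singular subspace. With this convention the split group $\Orth_2$, which does not arise at a vertex, has no cuspidal representation.

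\begin{definition}
A \emph{datum} is a quadruple $\DD=(V_0,\tau_0,V_1,\tau_1)$, taken up to isomorphism, where $V_i$ has type $i$ and $\tau_i$ is a cuspidal representation of $\Gamma(V_i)$. We put $V=V_0\oplus V_1$ and
\[
\pi(\DD)=\ind_{\U(V)_\alpha}^{\U(V)}\tau_0\otimes\tau_1 .
\]
\end{definition}

By Moy--Prasad \cite[\S6]{MP} and Morris \cite{Mor}, the map $\DD\mapsto\pi(\DD)$ is a bijection from data of dimension $n$ to the depth-zero supercuspidal representations of the two groups $\U(V)$.

\section{Invariants of cuspidal representations}\label{sec:finite}

A \emph{class} is a conjugate self-dual cuspidal representation $\theta$ of some $\GL_d(k_E)$; we write $d=d_\theta$. It is \emph{exceptional} if $E/K$ is ramified and $d=1$, and \emph{ordinary} otherwise. The exceptional classes are the trivial character $1$ and, for odd $p$, the quadratic character $\sgn$ of $k^\times$. A \emph{lift} of $\theta$ is a conjugate self-dual supercuspidal representation of $\GL_d(E)$ containing the inflation of $\theta$. Every tame, irreducible, conjugate self-dual representation of $W_E$ is a lift of a unique class.

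\begin{lemma}\label{lem:lifts}
Each class has two lifts $\rho,\rho'$. They are unramified twists of each other, with $\omega_{\rho'}(\varpi)=-\omega_\rho(\varpi)$. If $\theta$ is ordinary, they have opposite signs, and $d_\theta$ is odd or even according as $E/K$ is unramified or ramified. The lifts of the exceptional class $1$ have sign $+1$, and those of $\sgn$ have sign $-1$.
\end{lemma}

\begin{proof}
Let $E_d/E$ be unramified of degree $d$. The supercuspidals containing $\theta$ correspond to the representations induced from tame characters $\zeta$ of $E_d^\times$ whose reduction $\bar\zeta$ is the Green parameter of $\theta$ \cite{BH}. There is a unique $\gamma\in\Gal(E_d/K)$, nontrivial on $E$, that inverts $\bar\zeta$. It is an involution, which gives the parity of $d$. Let $L$ be its fixed field. The induced representation is conjugate self-dual when $\zeta$ is trivial on norms to $L$, and its sign is $+1$ exactly when $\zeta$ is trivial on $L^\times$.

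For ordinary $\theta$ the extension $E_d/L$ is unramified, and the two solutions take the values $\pm1$ on a uniformizer of $L$. For exceptional $\theta$ the condition is $\zeta(\varpi)^2=\bar\zeta(\varpi/\bar\varpi)$. Then $\zeta|_{K^\times}$ is either trivial or the ramified character $\omega_{E/K}$, according as $\bar\zeta$ is trivial or not.
\end{proof}

\subsection*{Lusztig's invariants}

Let $\tau$ be a cuspidal representation of $\Gamma(V_i)$. Add $d$ hyperbolic planes of type $i$ to $V_i$, and form the Harish-Chandra induction of $\theta\otimes\tau$ to the larger group. It has two irreducible constituents, since the relative Weyl group has order two and fixes $\theta\otimes\tau$. Write the ratio of their degrees as $q_E^{df}$ with $f=f_\theta(\tau)\ge0$, and put $m_\theta(\tau)=\lfloor f^2/2\rfloor$.

\begin{proposition}[Lusztig]\label{prop:Lus} \mbox{}
\begin{enumerate}
\item If $\theta$ is ordinary, then $f_\theta\in\half+\ZZ$. If $\theta$ is exceptional, then $f_\theta\in\ZZ$. In the orthogonal case it has the parity of $n_0$. In the symplectic case it is odd for $\theta=1$ and even for $\theta=\sgn$.
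\item The eigenvalues of the semisimple label of $\tau$ are those of the labels of the classes $\theta$, with multiplicities $m_\theta$, together with one further eigenvalue $1$ in the symplectic case. In particular $\sum d_\theta m_\theta=n_i$, except that this sum is $n_0-1$ in the odd orthogonal case.
\item Let $f$ be as in (1), with $m_\theta=0$ for almost all $\theta$. The number of $(V_i,\tau)$ with invariants $f$ is $1$ in the unitary case and $4$ in the odd orthogonal case. In the other cases it is $2^j$, where $j$ is the number of exceptional $\theta$ with $f_\theta$ even and nonzero.
\end{enumerate}
\end{proposition}

\begin{proof}
This is the classification of \cite{Lu77,Lu84}. For odd $q$ it is worked out, including the parameters and the passage from $\SO$ to $\Orth$, in \cite[\S7]{LS}. For even $q$ all semisimple centralizers in the dual groups are connected, so \cite[Thms.~4.23 and 8.6]{Lu84} apply directly. We recall how the statement is read off.

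A cuspidal representation of the connected group corresponds to a semisimple element whose connected centralizer has anisotropic center, together with a cuspidal unipotent character of that centralizer. The centralizer is a product over the classes $\theta$, and the degree ratio can be computed in the factor belonging to $\theta$.
\begin{itemize}
\item For ordinary $\theta$ the factor is $\U_{t(t+1)/2}(q_E^{d/2})$, and $f_\theta=t+\half$.
\item For exceptional $\theta$ it either has type $B$ or $C$ and rank $t(t+1)$, with $f_\theta=2t+1$, or has type $D$, rank $t^2$ and sign $(-1)^t$, with $f_\theta=2t$. Type $D$ occurs for even orthogonal groups, and for $\theta=\sgn$ in symplectic groups.
\end{itemize}
Each factor has a unique cuspidal unipotent character.

In the symplectic case a nontrivial factor of type $D$ makes the centralizer disconnected, giving two representations. In the odd orthogonal case there are two spaces $V_0$ and two extensions to $\Gamma(V_0)$.

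In the even orthogonal case the signs of the factors determine $V_0$; assume $V_0\ne0$. If $j=0$, there are two representations of $\SO$, exchanged by $\Orth$. If $j=1$ or $2$, there are $j$ representations of $\SO$, and each has two extensions. Restriction to $\SO$ shows that the degree ratios are those of the connected group, except when $j=0$ and $d=1$. In that case the two constituents have the same restriction, so $f_\theta=0$.
\end{proof}

\subsection*{Signed invariants}

Fix a datum $\DD$ of dimension $n$. For each lift $\rho$ of a class $\theta$ we now define real numbers $\xi_0(\rho)$ and $\xi_1(\rho)$.

First let $\theta$ be ordinary. Let $x_i$ be the one of the numbers $\pm f_\theta(\tau_i)$ that lies in $\half+2\ZZ$. Put
\[
\nu=\begin{cases}-1&\text{if $E/K$ is ramified and $n$ is even,}\\ +1&\text{otherwise.}\end{cases}
\]
If $\rho$ is the good lift and $\rho'$ the other one, set
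\begin{equation}\label{eq:ord}
\xi_0(\rho)=-\nu x_0,\qquad \xi_0(\rho')=\nu x_0,\qquad \xi_1(\rho)=\xi_1(\rho')=\nu x_1 .
\end{equation}

Now let $\theta$ be exceptional, so that a lift is a character $\chi$ of $E^\times$. Choose $\lambda\in E$ with $\Tr\lambda=1$ and $\val\lambda=-e$; for odd $p$ take $\lambda=\half$. For $v\in\bar V_0$ with $\mathsf q(v)\ne0$, let $r_v\in\Gamma(V_0)$ be the reflection in $v$, with extra coordinate $-1$ if there is one. For $v\in\bar V_1$ and $a\in k^\times$, let $t_{v,a}$ be the transvection $x\mapsto x+a^{-1}\langle x,v\rangle v$. Writing $\hat\tau=\operatorname{tr}\tau/\dim\tau$, put
\begin{equation}\label{eq:sums}
\begin{aligned}
B_0(\chi)&=q^{-n_0/2}\sum_{\mathsf q(v)\ne0}\chi(-\lambda\mathsf q(v))\,\hat\tau_0(r_v),\\
B_1(\chi)&=q^{-(n_1+1)/2}\sum_{v\in\bar V_1,\ a\in k^\times}\chi(\delta a)\,\hat\tau_1(t_{v,a}).
\end{aligned}
\end{equation}
Define a sign $c_\chi$ by
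\[
c_\chi=\chi(\delta)\quad\text{if }\theta=1,\qquad c_\chi=q^{-1/2}\sum_{a\in k^\times}\chi(\delta a)^{-1}\psi(a)\quad\text{if }\theta=\sgn .
\]
By Lemma \ref{lem:beta} below the $B_i(\chi)$ are real, so we may define $\xi_i=\xi_i(\chi)$ by
\begin{equation}\label{eq:exc}
q^{\xi_i/2}-q^{-\xi_i/2}=c_\chi\,\epsilon(V)\,B_i(\chi).
\end{equation}

That lemma also gives $|\xi_i|=f_\theta(\tau_i)$, as for ordinary classes. In both cases, passing to the other lift changes the sign of $\xi_0$ and fixes $\xi_1$. Finally, for every lift $\rho$ we put
\[
Y(\rho)=\frac{\xi_0(\rho)+\xi_1(\rho)}2 .
\]

\section{Intertwining operators at depth zero}\label{sec:int}

Fix a datum $\DD$ and a lift $\rho$ of a class $\theta$. Put $\pi=\pi(\DD)$, $Q=q_E^d$ and $z=Q^{-s}$, and keep the notation $G$, $P=MN$, $w$ of Section \ref{sec:par}. Let $N^-$ be the opposite radical.

Extend $\alpha$ to a norm $\alpha_t$ by $\alpha_t(u_j)=t$ and $\alpha_t(u_j')=-t$. Let $G_t$ be its stabilizer, and put $N_t=N\cap G_t$ and $N_t^-=N^-\cap G_t$. If $t\in(i-e)/2+\ZZ$, then $X\oplus X'$ has type $i$ and
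\[
G_t/G_t^+=\Gamma(X\oplus V_i\oplus X')\times\Gamma(V_{1-i}).
\]
The image of $N_t$ is $N_t/N_{t-1/2}$, the unipotent radical of a maximal parabolic subgroup of the first factor. Let $r_t$ be its order.

Put $J_M=\GL_d(\OO)\times\U(V)_\alpha$ and $J=G_{1/4}=N^-_{1/2}J_MN_0$. This is the preimage in $G_0$ of the reduction of $P$, and the preimage in $G_{1/2}$ of the reduction of the opposite parabolic. Inflate $\sigma=\theta\otimes\tau_0\otimes\tau_1$ to $J$. It occurs once in $(\rho\otimes\pi)|_{J_M}$; let $\iota$ be an embedding. Then $A_\rho\iota=\iota A$ for an involution $A$ with $A\sigma(j)A=\sigma(wjw)$ on $J_M$. When $d=1$ we take $A_\rho=1$.

For $\mathsf n\in N$, let $y(\mathsf n)$ be the matrix of its block $X'\to X$. If $y(\mathsf n)$ is invertible, then $w\mathsf n\in N\,\mathsf m(\mathsf n)N^-$ for a unique $\mathsf m(\mathsf n)\in M$, whose $\GL_d$-component is the inverse conjugate transpose of $y(\mathsf n)$. For $t\in\half\ZZ$, let $N_t^\times$ be the set of $\mathsf n\in N_t$ with $y(\mathsf n)\in\varpi^{-2t}\GL_d(\OO)$. Define a scalar $b(t)$ by
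\begin{equation}\label{eq:b}
\sum_{\mathsf n\in N_t^\times/N_{t-1/2}}(\rho\otimes\pi)(\mathsf m(\mathsf n))\,\iota A=r_t^{1/2}\,b(t)\,\iota .
\end{equation}
Conjugation by $\underline\varpi$ shifts $t$ by one and multiplies $\mathsf m(\mathsf n)$ by the inverse of $\underline{\varpi\bar\varpi}$, on which $\rho$ is trivial. So the sum depends only on $t$ modulo $\ZZ$. That it is a multiple of $\iota$ will be clear from the proof of Lemma \ref{lem:hecke}. Put $b=b(0)$ and $b'=b(\half)$.

\subsection*{The Hecke operators}

Let $\FF_s=\Hom_J(\sigma,\rho_s\rtimes\pi)$, viewed as a space of functions $F:G\to\Hom(\sigma,\rho\otimes\pi)$. By \cite[Prop.~6.7]{MP}, its dimension is the multiplicity of $\sigma$ in the Jacquet module, which is two. The cosets $PJ$ and $PwJ=PwN_0$ each support a nonzero element. So every $F$ is supported on $PJ\cup PwJ$, and we have coordinates $(a_1,a_2)$ defined by
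\[
F(1)=a_1\iota,\qquad F(w)=r_0^{-1/2}a_2\,\iota A .
\]
Put $w'=w\underline\varpi\in G_{1/2}$. The double cosets $JwJ$ and $Jw'J$ give Hecke operators
\begin{align*}
TF(g)&=r_0^{-1/2}\sum_{\mathsf n\in N_0/N_{-1/2}}F(g\mathsf nw)A,\\
T'F(g)&=\omega_\rho(\varpi)^{-1}r_{1/2}^{-1/2}\sum_{\mathsf n\in N_{1/2}/N_0}F(gw'\mathsf n)A .
\end{align*}
They commute with all $G$-homomorphisms.

\begin{lemma}\label{lem:hecke}
In the coordinates $(a_1,a_2)$,
\[
T=\begin{pmatrix}0&1\\1&b\end{pmatrix},\qquad T'=\begin{pmatrix}b'&z^{-1}\\z&0\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
We have $TF(1)=r_0^{1/2}F(w)A=a_2\iota$. To compute $TF(w)$, reduce $w\mathsf nw$ modulo $G_0^+$. It lies in $PJ$ only for the trivial coset, which contributes $F(1)A$. It lies in $PwJ$ exactly when $\mathsf n\in N_0^\times$. In that case $w\mathsf nw\in N\mathsf m(\mathsf n)wN_0$ with $\mathsf m(\mathsf n)\in J_M$, so $F(w\mathsf nw)=(\rho\otimes\pi)(\mathsf m(\mathsf n))F(w)$. Now \eqref{eq:b} gives $TF(w)=r_0^{-1/2}(a_1+ba_2)\iota A$.

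The modulus character of $P$ takes the value $(r_0r_{1/2})^{-1}$ at $\underline\varpi$. Hence
\[
F(\underline\varpi^{-1}g)=\omega_\rho(\varpi)^{-1}z^{-1}(r_0r_{1/2})^{1/2}F(g).
\]
At $w'^{-1}=\underline\varpi^{-1}w$ we find $T'F(w'^{-1})=\omega_\rho(\varpi)^{-1}r_{1/2}^{1/2}a_1\iota A$. So the second coordinate of $T'F$ is $za_1$.

For $T'F(1)$, reduce $w'\mathsf n$ modulo $G_{1/2}^+$. It lies in $PwJ$ only for the trivial coset. Since $w'=\underline{\bar\varpi}^{-1}w$ and $\omega_\rho(\bar\varpi)^{-1}=\omega_\rho(\varpi)$, this term contributes $z^{-1}a_2\iota$. It lies in $PJ$ exactly when $\mathsf n\in N_{1/2}^\times$. Then $w'\mathsf n\in N\,\underline{\bar\varpi}^{-1}\mathsf m(\mathsf n)N_{1/2}^-$ with $\underline{\bar\varpi}^{-1}\mathsf m(\mathsf n)\in J_M$. By \eqref{eq:b} these terms contribute $b'a_1\iota$.
\end{proof}

\begin{lemma}\label{lem:beta}
For $t\in(i-e)/2+\ZZ$ we have $b(t)=Q^{\beta_i/2}-Q^{-\beta_i/2}$ for a real number $\beta_i$ with the following properties.
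\begin{enumerate}
\item $|\beta_i|=f_\theta(\tau_i)$.
\item $\beta_i$ depends only on $\rho$, $A$, $V_i$ and $\tau_i$. Replacing $\rho$ by the other lift, with the same $A$, multiplies it by $(-1)^{2t}$.
\item If $\theta$ is exceptional and $\rho=\chi$, then $b(t)=B_i(\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $T$ comes from an element of the two-dimensional algebra $\operatorname{End}(\Ind_J^{G_0}\sigma)$. This algebra acts faithfully on $\FF_s$, since $T$ is not scalar there. So the element satisfies $T^2=1+bT$, and it acts on the two constituents by scalars $\ell$ and $-\ell^{-1}$. Its trace is zero because it is supported off $J$. Therefore $\ell^2$ is the ratio of the two degrees. We may take $\ell>0$ and write $\ell=Q^{\beta_i/2}$. The same argument applies to $T'$ and $G_{1/2}$, which proves (1).

The representatives in \eqref{eq:b} can be chosen in $\U(X\oplus V_i\oplus X')$. The unitary component of $\mathsf m(\mathsf n)$ then lies in $\U(V_i)$ and acts through $\tau_i$. Its $\GL_d$-component lies in $\varpi^{2t}\GL_d(\OO)$. This proves (2).

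For $d=1$, multiplying out gives $\mathsf m(\mathsf n(v,y))=(\bar y^{-1},g_{v,y})$, and $\chi(\bar y^{-1})=\chi(y)$. So the terms of \eqref{eq:b} are $\chi(y)\tau_i(g_{v,y})$.

For $i=0$ take $t=e/2$. Then $v\in L_0$ and $\val y\ge-e$. By \eqref{eq:trace} the trace induces an isomorphism $\pp^{-e}/\pp^{1-e}\to k$, so $y\equiv-\lambda\mathsf q(v)$. Thus $N_t/N_{t-1/2}\cong\bar V_0$, and $N_t^\times$ is defined by $\mathsf q(v)\ne0$. The same isomorphism shows that $y^{-1}h(x,v)\equiv\Tr h(x,v)/\Tr y$, and $\kappa(g_{v,y})=(-1)^{\val(\delta y)}=-1$. So $g_{v,y}$ reduces to $r_v$.

For $i=1$ take $t=(e-1)/2$. Then $v\in L_1$, and $y\equiv\delta a$ modulo $\pp^{2-e}$ with $a\in k$ arbitrary. Thus $r_t=q^{n_1+1}$, the set $N_t^\times$ is defined by $a\ne0$, and $g_{v,y}$ reduces to $t_{v,a}$. Taking traces gives (3).
\end{proof}

\subsection*{The standard operator}

\begin{proposition}\label{prop:M}
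There is a constant $C>0$ such that $\MM(s):\FF_s\to\FF_{-s}$ has matrix
\[
C\bigl(T+g(z)\bigr),\qquad g(z)=\frac{b'z+bz^2}{1-z^2}.
\]
A number $s>0$ is a pole of $\mu$ if and only if $s=|\beta_0+\beta_1|/2$.
\end{proposition}

\begin{proof}
The matrix of $\MM(s)$ commutes with $T$, so it is a linear combination of $1$ and $T$. The function with coordinates $(0,1)$ is supported on $PwN_0$. For this function the defining integral gives $\MM(s)F(1)=\operatorname{vol}(N_0)r_0^{-1/2}\iota$. So the coefficient of $T$ is a positive constant $C$. Comparing upper right entries in $\MM(s)T'(z)=T'(z^{-1})\MM(s)$ gives $gz^{-1}=b'+z(g+b)$, which is the stated formula.

Since $g(z)+g(z^{-1})=-b$, we find with $Z=z+z^{-1}$ that
\[
C^{-2}\MM(-s)\MM(s)=1+g(z)g(z^{-1})=\frac{Z^2-bb'Z-b^2-b'^2-4}{Z^2-4}.
\]
The roots of the numerator are
\[
Q^{(\beta_0+\beta_1)/2}+Q^{-(\beta_0+\beta_1)/2}\qquad\text{and}\qquad-Q^{(\beta_0-\beta_1)/2}-Q^{(\beta_1-\beta_0)/2}.
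\]
For $s>0$ we have $Z>2$, so only the first root can be attained.
\end{proof}

\section{Langlands parameters from supercuspidal representations}\label{sec:formula}

\begin{theorem}\label{thm:formula}
For every datum $\DD$ we have $\pi(\DD)=\pi(\varphi,\eta)$, where
\[
\varphi=\bigoplus_\rho\ \bigoplus_{\substack{a=2|Y(\rho)|-1,\ 2|Y(\rho)|-3,\ \dots\\ a>0}}\rho\boxtimes S_a ,
\]
the outer sum running over the lifts of all classes, and
\[
\eta(\rho,a)=\begin{cases}(-1)^{a/2}&\text{if $a$ is even,}\\ (-1)^{(a-1)/2}\operatorname{sign}Y(\rho)&\text{if $a$ is odd.}\end{cases}
\]
\end{theorem}

Let $(\varphi,\eta)$ be the pair of $\pi(\DD)$. It is cuspidal by Proposition \ref{prop:Jac}. We determine $\varphi$ first and then $\eta$.

\subsection*{The parameter}

Corollary \ref{cor:pole} and Proposition \ref{prop:M} give
\begin{equation}\label{eq:arho}
a_\rho+1=|\beta_0+\beta_1|
\end{equation}
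for every lift $\rho$. For exceptional classes the right side is $2|Y(\rho)|$, by \eqref{eq:exc} and Lemma \ref{lem:beta}(3). For an ordinary class, the two lifts give the two numbers $|x_0\pm x_1|$, by Lemma \ref{lem:beta}(1) and (2). The even one is $|x_0-x_1|$, and it must belong to the good lift. So $a_\rho+1=2|Y(\rho)|$ here too.

Thus $\varphi$ contains the sum in the theorem, and we check that this sum has dimension $n$. A lift $\rho$ contributes $d_\theta\lfloor Y(\rho)^2\rfloor$. With $f_i=f_\theta(\tau_i)$, we have
\[
\Bigl\lfloor\Bigl(\frac{f_0+f_1}2\Bigr)^2\Bigr\rfloor+\Bigl\lfloor\Bigl(\frac{f_0-f_1}2\Bigr)^2\Bigr\rfloor=m_\theta(\tau_0)+m_\theta(\tau_1),
\]
except that the left side is larger by one when $f_0$ and $f_1$ are both odd integers. That happens exactly when $E/K$ is ramified, $n$ is odd and $\theta=1$. By Proposition \ref{prop:Lus}(2) the total is $n$, and the formula for $\varphi$ follows.

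\subsection*{The character}

Since the pair is cuspidal, it remains to find $\eta(\rho,1)$ when $\rho$ is good and $Y(\rho)\ne0$. By Proposition \ref{prop:M}, the limit of $s\MM(s)$ at $0$ acts on $\FF_0$ by a positive multiple of $b+b'$, which has the sign of $\beta_0+\beta_1$. Lemma \ref{lem:LIR} gives
\begin{equation}\label{eq:eta}
\eta(\rho,1)=c(\rho)\,\epsilon(V)^d\operatorname{sign}(\beta_0+\beta_1).
\end{equation}
The theorem therefore follows from the next proposition.

\begin{proposition}\label{prop:signs}
For every datum and every good lift $\rho$, we have $c(\rho)\epsilon(V)^d\beta_i=\xi_i(\rho)$ for $i=0,1$.
\end{proposition}

\begin{proof}
\emph{Step 1: ordinary classes, up to a constant.} Fix a lift $\rho$ of an ordinary class, of sign $\varsigma$, and fix $A$. Write $\beta_i=s_ix_i$ with $s_i=\pm1$. By Lemma \ref{lem:beta}(2), the sign $s_i$ depends only on $(V_i,\tau_i)$.

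The number $\beta_0+\beta_1$ is even exactly when $s_0s_1=-1$. By \eqref{eq:arho} it is even exactly when $\varsigma=(-1)^{n-1}$. Hence
\[
s_0s_1=\varsigma\,(-1)^{n_0+n_1}
\]
for every datum, of any dimension. Fixing $(V_0,\tau_0)$ and varying $(V_1,\tau_1)$, we conclude that $(-1)^{n_1}s_1$ is a constant.

Moreover $\epsilon(V)^d=(-1)^{n_1}$. Indeed $d$ is odd and $\epsilon(V)=(-1)^{n_1}$ in the unramified case, while $d$ and $n_1$ are even in the ramified case. So there is a constant $\nu(\rho)$ such that, for every datum for which $\rho$ is good,
\[
c(\rho)\epsilon(V)^d(\beta_0,\beta_1)=\nu(\rho)(-x_0,x_1).
\]
It remains to show that $\nu(\rho)=\nu$, and that $c(\chi)=c_\chi$ for exceptional classes. Each constant can be found from a single datum.

\emph{Step 2: characters of sign $-1$.} Let $\chi$ be such a character and take $V=0$. Consider the Whittaker functional
\[
\Lambda_s(f)=\int_{K\delta}f(w\mathsf n(0,y))\psi(-y/\delta)\,dy .
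\]
We have $w\mathsf n(0,y')w\mathsf n(0,y)\in N\,\underline{\bar y'}^{-1}w\mathsf n(0,y+y'^{-1})$. The usual calculation of the local coefficient then gives $\Lambda_{-s}\MM(s)=I(s)\Lambda_s$, where $I(s)$ is a positive multiple of the Tate integral
\[
\int_{K^\times}\chi(\delta a)^{-1}|a|_E^s\,\psi(a)\,d^\times a .
\]
So $\MM(0)$ acts on the generic summand by $I(0)$. By (L1) and Lemma \ref{lem:LIR}, $c(\chi)I(0)>0$.

If $\chi$ lifts the exceptional class $\sgn$, only the units contribute to the integral, and $c(\chi)=c_\chi$. Suppose instead that $E/K$ is unramified and $\chi$ is the unramified quadratic character. Then $I(0)$ is a positive multiple of $-\frac1{q-1}-\frac12$, so $c(\chi)=-1$. Here \eqref{eq:b} gives $b(\half)=-(q^{1/2}-q^{-1/2})$ and $Q=q^2$, so $\beta_1=-\half$. As $x_1=\half$, we get $\nu(\chi)=1$.

\emph{Step 3: the exceptional class $1$.} Let $\chi$ be a lift, and let $V=V_0$ be a line. Both $B_0(\chi)$ and $B_1(\chi)$ have absolute value $q^{1/2}-q^{-1/2}$, and $B_1(\chi)$ has sign $\chi(\delta)$. Choose the character $\tau_0$ of $\Gamma(V_0)=\{\pm1\}$ so that $B_0(\chi)=B_1(\chi)$. Then $\varphi=\chi$, and $\eta(\chi,1)=\epsilon(V)$ by (L1). Now \eqref{eq:eta} gives $c(\chi)=\chi(\delta)=c_\chi$.

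\emph{Step 4: the remaining constants.} Let $\rho$ be the good lift of an ordinary class $\theta$. We choose a datum with $\epsilon(V)=1$ in which one of the $V_i$ is zero and the other representation has $m_\theta=1$. Such data exist by Proposition \ref{prop:Lus}. The pair $(x_0,x_1)$ is $(-\frac32,\half)$ if $V_1=0$ and $(\half,-\frac32)$ if $V_0=0$. By \eqref{eq:eta}, $\eta(\rho,1)$ is $\nu(\rho)$ in the first case and $-\nu(\rho)$ in the second. In each of the following cases, (L1) forces $\eta(\rho,1)=1$.
\begin{itemize}
\item $E/K$ unramified, $n$ odd. Take $V=V_0$ of dimension $d$. Then $\varphi=\rho$.
\item $E/K$ unramified, $n$ even, $\theta\ne1$. Take $V=V_0$ of dimension $d+1$, with $m_\theta=m_1=1$. Then $\varphi=\rho\oplus\chi$, and $\eta(\chi,1)=1$ by Step 2.
\item $E/K$ ramified, $n$ even. Take $V=V_1$ of dimension $d$. Then $\varphi=\rho$.
\item $E/K$ ramified, $n$ odd. Take $V=V_0$ of dimension $d+1$. Then $\varphi=\rho\oplus\chi$ with $\chi$ unramified. Here $\xi_1(\chi)=1$ and $|\xi_0(\chi)|=1$, so $Y(\chi)=1$. Thus $\eta(\chi,1)=1$ by Step 3.
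\end{itemize}
Hence $\nu(\rho)=-1$ in the third case and $\nu(\rho)=1$ in the others.
\end{proof}

\begin{remark}
Let $E/K$ be any ramified extension. Take $V_0$ to be a line, with $\tau_0(-1)=\varsigma$, and let $\tau_1$ be the cuspidal unipotent representation of $\Sp_4(k)$. It has degree $q(q-1)^2/2$ and takes the value $-q(q-1)/2$ on nontrivial transvections. For a lift $\chi$ of the class $1$ we find $\xi_1=-3\epsilon(V)$ and $\xi_0=\epsilon(V)\chi(\varpi)\varsigma$. If $\chi(\varpi)=-\varsigma$ and $\chi'$ is the other lift, then
\[
\varphi=\chi\boxtimes S_1\oplus\chi\boxtimes S_3\oplus\chi'\boxtimes S_1,\qquad \eta=\epsilon(V)\cdot(-1,+1,-1).
\]
\end{remark}

\section{Representations from Langlands parameters}\label{sec:packets}

\subsection*{Supercuspidal representations}

\begin{construction}\label{con:inverse}
Let $(\varphi,\eta)$ be a tame cuspidal pair. For each lift $\rho$ put $|Y(\rho)|=(a_\rho+1)/2$. If $\rho$ is good and occurs in $\varphi$, give $Y(\rho)$ the sign $\eta(\rho,1)$. For each class $\theta$, with lifts $\rho$ and $\rho'$, prescribe invariants as follows.
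\begin{itemize}
\item If $\theta$ is ordinary and $\rho$ is good, let $x_0,x_1\in\half+2\ZZ$ be the unique solution of $\nu(x_1-x_0)=2Y(\rho)$ and $|x_0+x_1|=2|Y(\rho')|$.
\item If $\theta$ is exceptional and its lifts are good, put $\xi_0(\rho)=Y(\rho)-Y(\rho')$ and $\xi_1(\rho)=Y(\rho)+Y(\rho')$.
\item If $\theta$ is exceptional and its lifts are not good, let $|\xi_0|$ and $|\xi_1|$ be the two numbers $\bigl||Y(\rho)|\pm|Y(\rho')|\bigr|$, in the order required by the parities in Proposition \ref{prop:Lus}(1). Require $\xi_0(\rho)\xi_1(\rho)=Y(\rho)^2-Y(\rho')^2$.
\end{itemize}
\end{construction}

The absolute values of these invariants give the semisimple labels of $\tau_0$ and $\tau_1$. The signs select among the at most eight data with the same $f_\theta(\tau_0)$ and $f_\theta(\tau_1)$.

\begin{theorem}\label{thm:bij}
There is exactly one datum $\DD$ of dimension $n$ with the invariants of Construction \ref{con:inverse}, and $\pi(\DD)=\pi(\varphi,\eta)$.
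\end{theorem}

\begin{proof}
By Theorem \ref{thm:formula}, a datum has these invariants if and only if its pair is $(\varphi,\eta)$. The map from data to tame cuspidal pairs is injective by (L1), so we need only show that it is surjective.

Fix the parity of $n$. Define the \emph{shape} of a pair to be the family of unordered pairs $\{f,f'\}=\{\,||Y(\rho)|\pm|Y(\rho')||\,\}$, indexed by the classes $\theta$. Define the shape of a datum to be the family $\{f_\theta(\tau_0),f_\theta(\tau_1)\}$. The map preserves shapes. We show that, for the shape of a given pair, there are equally many pairs and data. Both numbers are products over $\theta$. Let $o$ be $1$ if $f=f'$ and $2$ otherwise.

If $\theta$ is ordinary, integrality determines which lift receives which value of $|Y|$. There is a choice of sign exactly when the integral value is nonzero, that is, when $f\ne f'$. So the factor for pairs is $o$. The factor for data is the number of ways to assign $f,f'$ to $\tau_0,\tau_1$, which is also $o$.

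If $\theta$ is exceptional and its lifts are not good, then one of $f,f'$ is even and the other is odd. There is no sign to choose, and the factor for pairs is $2$ or $1$ according as the even one is nonzero or zero. For data, the assignment to $\tau_0,\tau_1$ is forced by parity, and Proposition \ref{prop:Lus}(3) gives the same factor.

If $\theta$ is exceptional and its lifts are good, then all other classes contribute even dimensions to $\varphi$. So $f\equiv f'\equiv n\pmod 2$, as Proposition \ref{prop:Lus}(1) requires. The factor for pairs is the number of choices of $(Y(\rho),Y(\rho'))\in\ZZ^2$. Passing to the sum and difference, this is $2^jo$, where $j$ of the numbers $f,f'$ are nonzero. For even $n$, Proposition \ref{prop:Lus}(3) gives the same factor for data. For odd $n$ we have $j=2$, and $2^j$ is the factor $4$ of the odd orthogonal case.
\end{proof}

\begin{remark}
Suppose that $E/K$ is ramified and $\varphi$ is discrete and regular as in \cite{Roe}. Then $\varphi$ is a sum of good lifts $\rho_j$ of distinct ordinary classes, together with an unramified character if $n$ is odd. The $\tau_i$ come from Deligne--Lusztig characters in general position, attached to the restriction of $\varphi$ to inertia, as in that paper. Theorem \ref{thm:bij} supplies the labels. The torus belonging to $\rho_j$ lies in the symplectic factor exactly when $\eta(\rho_j,1)=(-1)^n$.
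\end{remark}

\subsection*{Reducibility on the unitary axis}

Let $\pi(\DD)=\pi(\varphi,\eta)$, and let $\rho$ be a good lift with $Y(\rho)=0$. By (L2), $\rho\rtimes\pi(\DD)=\pi_+\oplus\pi_-$, where $\pi_\pm$ has parameter $\varphi\oplus2\rho$ and the sign of $\rho\boxtimes S_1$ is $\pm1$. Jacquet modules do not distinguish these two summands, but their types do. Keep the notation of Section \ref{sec:int}, and let $i\in\{0,1\}$ have the parity of $e$.

\begin{proposition}\label{prop:split}
Each of $\pi_+$ and $\pi_-$ contains exactly one of the two constituents of $\Ind_J^{G_0}\sigma$.
\begin{enumerate}
\item If $\xi_i(\rho)\ne0$, then the constituent of smaller degree lies in $\pi_+$ when $\xi_i(\rho)>0$, and in $\pi_-$ when $\xi_i(\rho)<0$.
\item If $\xi_i(\rho)=0$, then $\rho=\chi$ lifts an exceptional class, and $\pi_\pm$ contains the constituent on which $T$ acts by $\pm c_\chi\epsilon(V)$.
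\end{enumerate}
\end{proposition}

\begin{proof}
Here $b'=-b$, so $g(1)=-b/2$ and $\MM(0)=C(T-b/2)$ on $\FF_0$. The two eigenvalues of $T-b/2$ are opposite, and have the same signs as the corresponding eigenvalues of $T$. By Lemma \ref{lem:LIR}, $\Hom_J(\sigma,\pi_\pm)$ is the eigenline on which $c(\rho)\epsilon(V)^dT$ has sign $\pm$.

By Proposition \ref{prop:signs}, the eigenvalues of this operator are $Q^{\xi_i/2}$ and $-Q^{-\xi_i/2}$. Since $T$ has trace zero on $\Ind_J^{G_0}\sigma$, the eigenvalue of larger modulus belongs to the smaller constituent. This gives (1). For ordinary classes $\xi_i\ne0$, and (2) follows from $c(\chi)=c_\chi$.
\end{proof}

\subsection*{$L$-packets}

The remaining members of a packet are reached by the method of M\oe glin \cite{Moe}, Xu \cite{Xu} and Atobe \cite{Ato}. We write $\eta$ also for its restrictions.

\begin{theorem}\label{thm:packets}
Let $(\varphi,\eta)$ be any tame pair. Then $\pi(\varphi,\eta)$ is given by the first of the following rules that applies, and the recursion terminates.
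\begin{enumerate}
\item If $\varphi$ is not tempered, take the Langlands quotient built from its tempered part.
\item If $\varphi=\varphi_0\oplus\varphi_1\oplus\varphi_1^*$, where $\varphi_1=\rho\boxtimes S_a$ is not good or occurs in $\varphi_0$, take $\St(\rho,a)\rtimes\pi(\varphi_0,\eta)$.
\item If some $\rho\boxtimes S_a$ of multiplicity $m$ is movable, with lowered pair $(\varphi',\eta')$, take an irreducible subrepresentation of $\rho_{(a-1)/2}^{\times m}\rtimes\pi(\varphi',\eta')$.
\item Suppose that some $\varphi_1=\rho\boxtimes S_a$ has multiplicity two, and that $a\ge2$ or $\rho\boxtimes S_3\subset\varphi$. Let $\eta^-$ be obtained from $\eta$ by changing the sign of $\varphi_1$. Then rule (3) applies to $(\varphi,\eta^-)$. Take the complement of $\pi(\varphi,\eta^-)$ in $\St(\rho,a)\rtimes\pi(\varphi-2\varphi_1,\eta)$.
\item Otherwise $\varphi=\varphi_c\oplus2\rho_1\oplus\dots\oplus2\rho_l$, where $(\varphi_c,\eta)$ is cuspidal and the $\rho_j$ are distinct good lifts that do not occur in $\varphi_c$. If $l=0$, use Theorem \ref{thm:bij}. If $l>0$, obtain each $\pi_j=\pi(\varphi_c\oplus2\rho_j,\eta)$ from Proposition \ref{prop:split}. Take the unique irreducible summand common to the $l$ representations $\bigl(\prod_{j'\ne j}\rho_{j'}\bigr)\rtimes\pi_j$.
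\end{enumerate}
\end{theorem}

\begin{proof}
Rules (1), (2) and (3) follow from (L1), (L2) and Proposition \ref{prop:Jac}. Suppose that none of them applies. Then all summands are good and have multiplicity at most two. For each $\rho$ the values of $a$ have no gaps, and their signs alternate.

In rule (4), changing the sign makes $\rho\boxtimes S_a$ movable if $a\ge2$, and makes $\rho\boxtimes S_3$ movable if $a=1$. By (L2), the induced representation is $\pi(\varphi,\eta)\oplus\pi(\varphi,\eta^-)$.

If rule (4) does not apply either, every summand of multiplicity two is $\rho\boxtimes S_1$ for some $\rho$ that occurs with no other $S_a$. So $\varphi$ has the form stated in (5). By (L2), the summands of the $j$th representation there are the $\pi(\varphi,\eta')$ with $\eta'=\eta$ on $\varphi_c$ and on $\rho_j$. Only $\eta'=\eta$ is common to all $j$.

Each of rules (1)--(4) reduces to tame pairs of smaller dimension, so the recursion terminates.
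\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only the assertion about depth remains. The reductions in Theorem \ref{thm:packets} are valid for every pair, tame or not. They exhibit $\pi(\varphi,\eta)$ as a subquotient of a representation induced from supercuspidals $\rho_j$ of general linear groups and from $\pi(\varphi_c,\eta_c)$, with $(\varphi_c,\eta_c)$ cuspidal. On wild inertia, $\varphi$ agrees with $\varphi_c\oplus\bigoplus_j(\rho_j\oplus\rho_j^*)$.

Parabolic induction preserves depth \cite[Thm.~5.2]{MP}, and $\rho_j$ has depth zero exactly when its parameter is tame. Finally, $\pi(\varphi_c,\eta_c)$ is supercuspidal by Proposition \ref{prop:Jac}. By Theorems \ref{thm:formula} and \ref{thm:bij}, it has depth zero exactly when $\varphi_c$ is tame.
\end{proof}

\end{document}
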